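\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mfk}[1]{\mathfrak{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ot}{\otimes}
\newcommand{\hyp}{\supp^{hyp}_{\mathbb{P}}}
\newcommand{\coh}{\supp_{\mathsf{Y}}}
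\renewcommand{\O}{\mathscr{O}}

\title[Support via matrix factorizations]{Support for integrable Hopf algebras via matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Negron and Pevtsova on support for integrable Hopf algebras. These are the description of cohomological support by noncommutative hypersurfaces, and the tensor product property for functions on finite group schemes, solvable height $1$ doubles, quantum complete intersections, and the small quantum Borel in type $A$. A single matrix of polynomials, supplied by the Eisenbud--Shamash construction, computes all of the relevant cohomology. The hypersurface description is then an instance of Nakayama's lemma, and the tensor product property is an induction on short exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

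This paper concerns cohomological support for a finite-dimensional Hopf algebra $\msf{u}$ over an algebraically closed field $k$. The support of a representation $V$ is the closed subset $\coh(V)$ of $\msf{Y}=\Proj\Ext^\ast_\msf{u}(k,k)_{\rm red}$ on which the module $\Ext^\ast_\msf{u}(V,V)$ lives. One asks whether it has the \emph{tensor product property}
\[
\coh(V\ot W)=\coh(V)\cap\coh(W).
\]
For finite group schemes the answer is yes, and the proof compares support with a rank variety \cite{FPa,FPe}. That comparison relies on cocommutativity.

Negron and Pevtsova \cite{NP} found a replacement for rank varieties when $\msf{u}$ is \emph{integrable}. This means that $\msf{u}=\msf{U}/m\msf{U}$, where $\msf{U}$ is a Hopf algebra of finite global dimension which is finite and free over a central coideal subalgebra $Z=k[\![y_1,\dots,y_n]\!]$, and $m$ is the maximal ideal of $Z$. Call a module \emph{perfect} if it has finite projective dimension. The \emph{hypersurface support} of $V$ is the subset
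\[
\hyp(V)=\{[f]: f\in m\smallsetminus m^2,\ V\text{ is not perfect over }\msf{U}/(f)\}
\]
of $\mbb{P}=\mbb{P}(m/m^2)$. Our purpose is to reprove the results of \cite{NP} by elementary means. The first is the following.

\begin{theoremA}[\ref{thm:fg}, \ref{cor:hyp}]
An integrable Hopf algebra has finitely generated cohomology. Perfection of $V$ over $\msf{U}/(f)$ depends only on the point $[f]\in\mbb{P}$, and the finite map $\kappa:\msf{Y}\to\mbb{P}$ defined by the deformation satisfies
\[
\kappa(\coh(V))=\hyp(V).
\]
\end{theoremA}

Here is the proof in outline. Take a finite projective resolution of $V$ over $\msf{U}$. Its differential is the constant term of a polynomial $D(t)$ with $D(t)^2=\sum y_it_i$. If the $t_i$ are kept as variables, $D(t)$ computes extensions over $\msf{u}$. If they are given values, $D(t)$ becomes a matrix factorization $X_V$, which computes extensions over a hypersurface. Nakayama's lemma compares the two.

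The same object yields the tensor product property. Write $J$ for the Jacobson radical of $\msf{U}$. A \emph{right flag} is a regular sequence $x_1,\dots,x_r$ generating $J$ such that, modulo its predecessors, each $x_j$ satisfies $ax_j=x_j\sum a_1\mu_j(a_2)$ for some character $\mu_j$ of $\msf{u}$.

\begin{theoremA}[\ref{thm:tpp}]
Suppose that $\msf{u}$ is local, or that its simples are $1$-dimensional and $Z$ is a Hopf subalgebra. If $\msf{U}$ has a right flag, then hypersurface support and cohomological support both have the tensor product property.
\end{theoremA}

Indeed, if $V\ot W$ is perfect then $V\ot X_W$ is contractible. We divide $X_W$ by the $x_j$, one at a time, and its product with $V$ stays acyclic in a suitable sense. If $W$ is not perfect then the last quotient $X_W/JX_W$ has a character as a direct summand, and this forces $V$ to be perfect.

\subsection{Applications}

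\begin{theoremA}[\ref{thm:O}, \ref{thm:double}, \ref{thm:qci}, \ref{thm:borel}, \ref{thm:borel2}]
Both supports have the tensor product property for the following Hopf algebras.
\begin{enumerate}
\item Functions on a connected finite group scheme.
\item The Drinfeld double $D(S_{(1)})$, for a smooth connected solvable affine group $S$ in any characteristic $p>0$.
\item Bosonized quantum complete intersections with generic parameters.
\item The simply-connected small quantum Borel in type $A$ at any $q$ of odd order, and every form of this Borel at $q$ of odd order greater than the Coxeter number.
\end{enumerate}
\end{theoremA}

We also recover the variants in \cite{NP} for non-connected group schemes and non-generic parameters, in which $V$ is required to commute with the characters. This accounts for every theorem in the introduction to \cite{NP}. In (2), and in the simply-connected case of (4), the lower bounds imposed there on $p$ and on the order of $q$ are not needed.

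There is one assertion in the body of \cite{NP} which we do not recover. The first half of \cite[Theorem 13.8]{NP} claims the tensor product property for \emph{hypersurface} support for every form of the type $A$ Borel at every odd order. Example \ref{ex:pgl3} shows that this fails for $\operatorname{PGL}_3$ at order $3$. The second half of that theorem, on cohomological support, is correct, and we prove it in Section \ref{sect:forms}. Numbered references to \cite{NP} are to the arXiv version.

\subsection{Related works}

In \cite{NP} the hypersurface theorem is derived from dg Koszul duality and a dg action of the cohomological operators. The tensor product property is derived from the dg Hopkins theorem of Carlson and Iyengar \cite{CI}, half-braidings, and calculations of cohomology rings, together with quasi-logarithms in the case of doubles. We use none of these. Triangulated categories appear only in Section \ref{sect:forms}, which is needed only for certain non-simply-connected Borels. The idea of cutting by a regular sequence of normal elements, and the use of root vectors for this purpose in type $A$, are taken from \cite[\S\S12--13]{NP}.

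Our tools come from commutative algebra. Higher homotopies and matrix factorizations are due to Shamash \cite{Sh} and Eisenbud \cite{Ei}. For their use in finite generation and support theory over commutative complete intersections see \cite{AB2,BW,EP}. The commutative hypersurface theorem is due to Avramov and Buchweitz \cite{AB}; see also \cite{BJ,Jo}. Sections \ref{sect:homotopies} and \ref{sect:hyper} carry these methods over to noncommutative algebras, with full proofs. The commutative ancestors of Theorem \ref{thm:tpp} are theorems of Huneke--Wiegand \cite{HW} and Takahashi \cite{Ta} on hypersurfaces. We pass between the two supports with Carlson's modules $L_\zeta$ \cite{Ca}.

The sequels \cite{NP2,NP3} extend hypersurface support to infinite-dimensional modules, classify thick ideals, and relax the bounds on $p$ and $q$. Friedlander and Negron \cite{FN} treat doubles of Frobenius kernels by reduction to infinitesimal group schemes. Nakano, Vashaw, and Yakimov \cite{NVY} treat quantum Borels in all Dynkin types, under restrictions on the order of $q$, through a classification of tensor ideals which builds on \cite{BKN}. We make no claim outside of type $A$. For a recent application of the hypersurface theorem see \cite{Co}.

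\subsection{A basic outline}

Section \ref{sect:setup} fixes notation. Sections \ref{sect:homotopies} and \ref{sect:hyper} prove the hypersurface theorem, and Section \ref{sect:tpp} proves the criterion for the tensor product property. Sections \ref{sect:charp} and \ref{sect:quantum} exhibit flags in the examples. Section \ref{sect:forms} deals with the remaining forms of the quantum Borel.

\section{Deformations and integrable Hopf algebras}\label{sect:setup}

Modules are finitely generated left modules, and varieties are identified with their sets of closed points.

\subsection{The setup}

Let $Z=k[\![y_1,\dots,y_n]\!]$, with maximal ideal $m$. Let $Q$ be a $Z$-algebra of finite global dimension which is finite and free over $Z$, and put $R=Q/mQ$. Let $J\supset mQ$ be the Jacobson radical of $Q$, and put $\Lambda=Q/J$. Since $Z$ is complete, modules over any quotient $\bar Q$ of $Q$ have minimal projective resolutions. Hence, for $f\in m$ and $\bar Q=Q/(f)$,
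\begin{equation}\label{eq:perf}
V\text{ is perfect over }\bar Q\iff\Ext^{\gg0}_{\bar Q}(V,\Lambda)=0.
\end{equation}

Let $A=k[t_1,\dots,t_n]$ be the homogeneous coordinate ring of $\mbb{P}=\mbb{P}(m/m^2)$, where the $t_i$ are dual to the $y_i$ and have degree $2$. A linear section $s:R\to Q$ defines the Hochschild cocycles $\theta_i:R\ot R\to R$ of the deformation, by
\[
s(a)s(b)-s(ab)\equiv\sum_i y_i\,s(\theta_i(a,b))\pmod{m^2Q}.
\]
For an $R$-module $V$, the cocycle $a\ot b\ot v\mapsto\theta_i(a,b)v$ on the bar resolution defines a class $\theta_i^V\in\Ext^2_R(V,V)$. The variable $t_i$ acts on $\Ext^\ast_R(V,W)$ by the Yoneda product with $\theta_i^V$. This is the action of $A$ used in \cite{NP}.

\subsection{Hopf algebras}

An \emph{integration} of a finite-dimensional Hopf algebra $\msf{u}$ is a deformation $Q=\msf{U}\to R=\msf{u}$ as above which is a map of Hopf algebras, and for which $\Delta(Z)\subset Z\hat\ot\msf{U}$. The coproduct of $\msf{U}$ takes values in the completed tensor product.

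For $V$ in $\rep(\msf{u})$ and a $\msf{U}$-module $M$, the coideal condition implies that $z\in Z$ acts on $V\ot M$ as $1\ot z$. The two duals of $V$ give adjunctions
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom_\msf{U}(V^\ast\ot M,N)&=\Hom_\msf{U}(M,V\ot N),\\
\Hom_\msf{U}(V\ot M,N)&=\Hom_\msf{U}(M,{}^\ast V\ot N).
\end{aligned}
\end{equation}
So $V\ot-$ is an exact $Z$-linear functor which preserves projectives.

The graded commutative ring $\msf{E}=\Ext^\ast_\msf{u}(k,k)$ acts on $\Ext^\ast_\msf{u}(V,W)$ through $\zeta\mapsto V\ot\zeta$ or, equivalently up to sign, through $\zeta\mapsto W\ot\zeta$. We define $\coh(V)$ using this action. The map $\kappa$ is induced by $A\to\msf{E}$, $t_i\mapsto\theta^k_i$.

\begin{remark}
As in \cite[\S2.2]{NP}, our examples are the $m$-adic completions of Hopf algebras $U$ which are finite and flat over a smooth central subalgebra. Completion is flat, and it does not change the groups $\Ext_{U/(f)}^i(V,M)$ for $V$ in $\rep(\msf{u})$, since these are killed by $m$. So perfection of $V$ can be tested before or after completing.
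\end{remark}

\section{Higher homotopies and finiteness of cohomology}\label{sect:homotopies}

\subsection{The Eisenbud--Shamash construction}

Fix an $R$-module $V$ and a finite projective resolution $(F,d)$ of $V$ over $Q$. Let $f_1,\dots,f_r\in m$ be a regular sequence, and put $\bar Q=Q/(f_1,\dots,f_r)$ and $B=k[t_1,\dots,t_r]$. We need two cases: the sequence $y_1,\dots,y_n$, and a single element $f$.

A \emph{system of homotopies} for the $f_i$ is a polynomial $D=\sum_\alpha d_\alpha t^\alpha$, with $d_\alpha\in\End_Q(F)$ of homological degree $2|\alpha|-1$, such that
\[
d_0=d\quad\text{and}\quad D^2=\sum_if_it_i.
\]

\begin{lemma}
A system of homotopies exists.
\end{lemma}

\begin{proof}
The complex $\End_Q(F)$ is quasi-isomorphic to $\Hom_Q(F,V)$. So its cycles of positive degree are boundaries, and so are the $f_i$, which kill $V$. Start with $D=d$. Suppose that the lowest order part $e$ of $D^2-\sum f_it_i$ has order $j\geq1$ in $t$. Since $D$ commutes with $D^2-\sum f_it_i$, the coefficients of $e$ commute with $d$. They are the $-f_i$ if $j=1$, and have degree $2j-2>0$ otherwise. Hence $e=db+bd$ with $b$ homogeneous of order $j$, and replacing $D$ with $D-b$ raises the order of the error. The process stops because $F$ is bounded.
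\end{proof}

Let $B^\vee$ be the graded dual of $B$. It is a $B$-module, and we put the dual monomial $(t^\alpha)^\vee$ in homological degree $2|\alpha|$.

\begin{lemma}\label{lem:shamash}
The complex $P=(\bar Q\ot_QF\ot B^\vee,D)$ is a projective resolution of $V$ over $\bar Q$. Consequently, for any $R$-module $W$,
\begin{equation}\label{eq:ext}
\Ext^\ast_{\bar Q}(V,W)=H^\ast\big(\Hom_Q(F,W)\ot B,\,D\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\wedge$ be the exterior algebra on generators $\eta_1,\dots,\eta_r$ of degree $1$, with contractions $\partial_i$. Using the Koszul sign rule, equip $C=\wedge\ot F\ot B^\vee$ with the operator
\[
D+\sum_if_i\partial_i-\sum_it_i\eta_i.
\]
Its square is $\sum f_it_i-\sum f_it_i=0$. The inclusion $F=1\ot F\ot1^\vee\to C$ is a chain map, and so is the projection $C\to P$ which kills the $\eta_i$ and the $f_i$. It suffices to show that both are quasi-isomorphisms. We use two filtrations, each finite in every degree.

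First filter $C$ by the exterior degree plus $|\alpha|$. The associated graded complex is the tensor product of $(F,d)$ with $(\wedge\ot B^\vee,-\sum t_i\eta_i)$. The second factor is dual to the Koszul resolution of $k$ over $B$, so $F\to C$ is a quasi-isomorphism. Next filter $C$ and $P$ by the degree in $F\ot B^\vee$. The associated graded differentials are $\sum f_i\partial_i$ and $0$. The $f_i$ form a regular sequence on the free $Z$-module $F$, so $C\to P$ is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:operators}
For the sequence $y_1,\dots,y_n$, the chain map $t_i:P\to P$ represents $\theta_i^V$. So in this case \eqref{eq:ext} is an identification of $A$-modules.
\end{lemma}

\begin{proof}
Consider a graded projective $Q$-module with an operator $\delta$ whose reduction modulo $m$ is a resolution of $V$. Write $\delta^2=\sum y_i\tau_i$. Given a second such operator $\delta'$, lift a comparison of the two resolutions to a map $\phi$, and write $\delta'\phi-\phi\delta=\sum y_ib_i$. Then
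\[
\sum y_i(\tau_i'\phi-\phi\tau_i)=\sum y_i(\delta'b_i+b_i\delta).
\]
The modules are free over $Z$, so $\tau_i'\phi-\phi\tau_i\equiv\delta'b_i+b_i\delta$ modulo $m$. Thus $\tau_i$ and $\tau_i'$ define the same class in $\Ext^2_R(V,V)$.

For $(F\ot A^\vee,D)$ we have $\tau_i=t_i$. For the bar resolution, lifted to the modules $Q\ot R^{\ot j}\ot V$ by means of $s$, we have $\delta^2(1\ot a\ot b\ot v)=(s(a)s(b)-s(ab))\ot v$. So here $\tau_i$ defines $\theta_i^V$.
\end{proof}

\subsection{Finite generation}

In the Hopf setting we will use the following observation several times. It holds because $V\ot-$ is exact, $Z$-linear, and preserves projectives.
\begin{equation}\label{eq:tensor}
\text{If $(F,D)$ is a system for $W$, then $(V\ot F,1\ot D)$ is a system for $V\ot W$.}
\end{equation}

\begin{theorem}\label{thm:fg}
For all $R$-modules $V$ and $W$, the $A$-module $\Ext^\ast_R(V,W)$ is finite. For an integrable Hopf algebra the action of $A$ factors through $\msf{E}$. Hence $A\to\msf{E}$ is a finite map, and $\Ext^\ast_\msf{u}(V,W)$ is finite over $\msf{E}$.
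\end{theorem}

\begin{proof}
By \eqref{eq:ext}, $\Ext^\ast_R(V,W)$ is a subquotient of the finite free $A$-module $\Hom_Q(F,W)\ot A$. In the Hopf case, \eqref{eq:tensor} with $W=k$ and Lemma \ref{lem:operators} give $\theta_i^V=V\ot\theta_i^k$.
\end{proof}

\section{Supports and matrix factorizations}\label{sect:hyper}

Fix $f=\sum a_iy_i\in m\smallsetminus m^2$, with $a_i\in Z$. Let $c_i\in k$ be the constant term of $a_i$, so that $c=(c_1,\dots,c_n)$ represents the point $[f]\in\mbb{P}$.

A \emph{factorization} is a $\mbb{Z}/2$-graded $Q$-module with an odd endomorphism whose square is $f$. It is a \emph{matrix factorization} if the module is projective. For two factorizations, $\Hom_Q(N,N')$ is a $\mbb{Z}/2$-graded complex under the graded commutator. We call $N$ \emph{contractible} if its identity map is a boundary.

An $R$-module $V$ gives two factorizations. One is $V$ itself, in even degree with the zero endomorphism. The other is the matrix factorization
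\[
X_V=\big(F,D(a_1,\dots,a_n)\big),
\]
where $D$ is any system of homotopies for $y_1,\dots,y_n$ on a resolution $F$ of $V$.

\begin{lemma}\label{lem:pair}
For $R$-modules $V$ and $W$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Ext^{\gg0}_{Q/(f)}(V,W)=0$.
\item[(b)] $\Hom_Q(X_V,W)$ is exact.
\item[(c)] The point $c$ is not in the support of the $A$-module $\Ext^\ast_R(V,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $D(a_1t,\dots,a_nt)$ is a system of homotopies for $f$. In degrees above the length of $F$, the resulting complex \eqref{eq:ext} is the $2$-periodic complex $\Hom_Q(X_V,W)$. So (a) and (b) are equivalent.

Let $C$ be the localization of $(\Hom_Q(F,W)\ot A,D)$ at $c$, viewed as a $\mbb{Z}/2$-graded complex. Condition (c) says that $C$ is exact. Since $m$ kills $W$, condition (b) says that $C/(t_1-c_1,\dots,t_n-c_n)C$ is exact. Now suppose that an element $z$ of the maximal ideal of $A_c$ acts injectively on a complex $C'$ of finite modules. Then $C'/zC'$ is exact if and only if $z$ is bijective on $H(C')$. By Nakayama's lemma this happens if and only if $H(C')=0$. Apply this to each $t_i-c_i$ in turn.
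\end{proof}

\begin{theorem}\label{thm:hyp}
For an $R$-module $V$ the following are equivalent.
\begin{enumerate}
\item[(a)] $V$ is perfect over $Q/(f)$.
\item[(b)] $X_V/JX_V$ is an exact complex.
\item[(c)] $X_V$ is contractible.
\item[(d)] $\Hom_Q(X_V,V)$ is exact.
\item[(e)] The point $c$ is not in the support of the $A$-module $\Ext^\ast_R(V,V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X=X_V$, with endomorphism $\delta$. If (a) holds then $\Hom_Q(X,\Lambda)=\Hom_\Lambda(X/JX,\Lambda)$ is exact by Lemma \ref{lem:pair}. This gives (b), as $\Lambda$ is semisimple.

If (b) holds then $X/JX$ has a contraction, which lifts to an odd endomorphism $b$ of $X$. The map $g=\delta b+b\delta$ is the identity modulo $J$, so it is invertible. It commutes with $\delta$ because $\delta^2=f$. So $bg^{-1}$ is a contraction, which gives (c).

Clearly (c) implies (d), and (d) implies (e) by Lemma \ref{lem:pair}. Finally, $A$ acts on $\Ext^\ast_R(V,\Lambda)$ through $\Ext^\ast_R(V,V)$. So (e) implies (a), by Lemma \ref{lem:pair} and \eqref{eq:perf}.
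\end{proof}

\begin{corollary}\label{cor:hyp}
Perfection of $V$ over $Q/(f)$ depends only on $[f]\in\mbb{P}$. For an integrable Hopf algebra we have $\kappa(\coh(V))=\hyp(V)$. In particular, the two supports agree when $\kappa$ is a closed embedding.
\end{corollary}

\begin{proof}
Condition (e) depends only on $[f]$. By Theorem \ref{thm:fg}, the $A$-module $\Ext_\msf{u}^\ast(V,V)$ is the restriction of a finite $\msf{E}$-module along a finite map. So its support is the image of its support over $\msf{E}$.
\end{proof}

\section{Flags and the tensor product property}\label{sect:tpp}

\subsection{The criterion}

Fix an integration $\msf{U}\to\msf{u}$. For an automorphism $\sigma$ of $\msf{U}$, let ${}^\sigma N$ be the module $N$ with $a$ acting as $\sigma(a)$. Characters $\lambda$ and $\mu$ of $\msf{u}$ define the winding automorphism
\[
\tau_{\lambda,\mu}(a)=\sum\lambda(a_1)\,a_2\,\mu(a_3),
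\]
and the twist of $N$ by $\tau_{\lambda,\mu}$ is $\lambda\ot N\ot\mu$. We consider the following hypothesis.
\begin{enumerate}
\item[(H)] All simple $\msf{u}$-modules are $1$-dimensional, and all $\tau_{\lambda,\mu}$ fix $Z$ pointwise.
\end{enumerate}
The second condition is automatic if $\msf{u}$ is local or if $Z$ is a Hopf subalgebra.

\begin{definition}
A \emph{flag} in $\msf{U}$ is a sequence of elements $x_1,\dots,x_r$, with $Z$-algebra automorphisms $\sigma_1,\dots,\sigma_r$, such that the right ideals $I_j=x_1\msf{U}+\dots+x_j\msf{U}$ satisfy the following.
\begin{enumerate}
\item[(F1)] $ax_j\equiv x_j\sigma_j(a)\pmod{I_{j-1}}$ for all $a\in\msf{U}$. (So each $I_j$ is two-sided.)
\item[(F2)] Left multiplication by $x_j$ is injective on $\msf{U}/I_{j-1}$.
\item[(F3)] $I_r=J$.
\end{enumerate}
It is a \emph{right flag} if each $\sigma_j$ has the form $\tau_{\epsilon,\mu_j}$, where $\epsilon$ is the counit.
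\end{definition}

\begin{theorem}\label{thm:tpp}
Assume {\rm (H)}, and suppose that $\msf{U}$ has a flag with $\sigma_j=\tau_{\lambda_j,\mu_j}$. Let $V$ and $W$ be in $\rep(\msf{u})$, with $V\ot\lambda_j\cong\lambda_j\ot V$ for all $j$. Then
\begin{align}
\hyp(V\ot W)&=\hyp(V)\cap\hyp(W),\label{eq:tpp_hyp}\\
\coh(V\ot W)&=\coh(V)\cap\coh(W).\label{eq:tpp_coh}
\end{align}
In particular, if $\msf{U}$ has a right flag then these hold for all $V$ and $W$.
\end{theorem}

The proof is given in Section \ref{sect:proof}, after three lemmas.

\subsection{Cutting a matrix factorization}

Fix $f\in m\smallsetminus m^2$, and let ``perfect'' mean perfect over $\msf{U}/(f)$. Call a factorization $N$ \emph{null} if $\Hom_\msf{U}(X,N)$ is exact for every matrix factorization $X$.

\begin{lemma}\label{lem:null}
Contractible factorizations are null. Null factorizations are closed under summands, parity shifts, twists by $Z$-algebra automorphisms, and cokernels of injective maps. A null $\msf{u}$-module is perfect.
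\end{lemma}

\begin{proof}
For twists use $\Hom_\msf{U}(X,{}^\sigma N)=\Hom_\msf{U}({}^{\sigma^{-1}}X,N)$. For cokernels use exactness of $\Hom_\msf{U}(X,-)$. The last claim follows from Theorem \ref{thm:hyp}(d), and the others are clear.
\end{proof}

\begin{lemma}\label{lem:cut}
Fix a flag. Let $X$ be a projective module or a matrix factorization, and put $N_j=X/I_jX$. There are exact sequences of modules, respectively factorizations,
\begin{equation}\label{eq:cut}
0\to{}^{\sigma_j}N_{j-1}\xrightarrow{\ x_j\ }N_{j-1}\to N_j\to0.
\end{equation}
If $X=X_W$ and $W$ is not perfect, then some simple module is a summand of $N_r$, up to parity shift.
\end{lemma}

\begin{proof}
Multiplication by $x_j$ is $\msf{U}$-linear by (F1), and it commutes with all $\msf{U}$-linear endomorphisms. It is injective by (F2), since $N_{j-1}$ is projective over $\msf{U}/I_{j-1}$. Finally, $N_r=X_W/JX_W$ is a complex of semisimple modules, so its homology splits off. This homology is nonzero by Theorem \ref{thm:hyp}(b).
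\end{proof}

\subsection{From hypersurface support to cohomological support}

\begin{lemma}\label{lem:carlson}
Let $\msf{u}$ be integrable, and fix $V$ in $\rep(\msf{u})$. If \eqref{eq:tpp_hyp} holds for all $W$, then so does \eqref{eq:tpp_coh}.
\end{lemma}

\begin{proof}
We first recall Carlson's construction. For any $M$, the set $\coh(M)$ is also the support of $\Ext^\ast_\msf{u}(M,\Lambda)$. One inclusion holds because $\msf{E}$ acts through $\Ext^\ast_\msf{u}(M,M)$, and the other follows from a composition series for $M$. Represent a nonzero $\zeta\in\msf{E}$ of even degree $i>0$ by a surjection $\Omega^ik\to k$ from a syzygy, and let $L_\zeta$ be the kernel. Apply $M\ot-$ and take the long exact sequence. In high degrees it presents $\Ext^\ast_\msf{u}(M\ot L_\zeta,\Lambda)$ as an extension of shifts of the kernel and cokernel of $\zeta$ on $\Ext^\ast_\msf{u}(M,\Lambda)$. Therefore $\coh(M\ot L_\zeta)=\coh(M)\cap\{\zeta=0\}$.

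Given $y\in\msf{Y}$, a suitable tensor product $L$ of such modules has $\coh(M\ot L)=\coh(M)\cap\{y\}$ for all $M$. By Corollary \ref{cor:hyp}, and \eqref{eq:tpp_hyp} for $V$ and $W\ot L$,
\begin{align*}
y\in\coh(V\ot W)&\iff\hyp(V\ot W\ot L)\neq\emptyset\\
&\iff\kappa(y)\in\hyp(V)\text{ and }y\in\coh(W).
\end{align*}
The case $W=k$ shows that $\kappa(y)\in\hyp(V)$ if and only if $y\in\coh(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tpp}}\label{sect:proof}

\begin{proof}
By Lemma \ref{lem:carlson} it suffices to show, for each $f$, that $V\ot W$ is perfect if and only if $V$ or $W$ is. By \eqref{eq:tensor} we may take $X_{V\ot W}=V\ot X_W$.

One direction uses only (H). If $W$ is perfect then $V\ot X_W$ is contractible, so $V\ot W$ is perfect. If $V$ is perfect then so are its twists $V\ot\mu$, and $V\ot W$ is an iterated extension of these.

Conversely, suppose that $V\ot W$ is perfect and $W$ is not. Put $N_j=X_W/I_jX_W$. Then $V\ot N_0$ is contractible, hence null. If $V\ot N_{j-1}$ is null then so is
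\[
V\ot{}^{\sigma_j}N_{j-1}\cong\lambda_j\ot V\ot N_{j-1}\ot\mu_j={}^{\sigma_j}(V\ot N_{j-1}),
\]
and \eqref{eq:cut} shows that $V\ot N_j$ is null. By induction $V\ot N_r$ is null. By Lemma \ref{lem:cut}, $V\ot\mu$ is then null for some character $\mu$. So $V$ is null, and hence perfect.
\end{proof}

\section{Functions on finite group schemes and height 1 doubles}\label{sect:charp}

In this section $k$ has characteristic $p>0$.

\subsection{Functions on a finite group scheme}

An embedding of a finite group scheme $\mcl{G}$ in a smooth affine group $\mcl{H}$ gives the integration $\O(\mcl{H}/\mcl{G})\to\O(\mcl{H})\to\O(\mcl{G})$. The characters of $\O(\mcl{G})$ are the points $g\in\mcl{G}(k)$.

\begin{theorem}[{cf.\ \cite[Theorem 10.5, Corollary 10.8]{NP}}]\label{thm:O}
If $\mcl{G}$ is connected, both supports for $\O(\mcl{G})$ have the tensor product property. For arbitrary $\mcl{G}$, equation \eqref{eq:tpp_coh} holds whenever $V\ot g\cong g\ot V$ for all $g\in\mcl{G}(k)$.
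\end{theorem}

\begin{proof}
If $\mcl{G}$ is connected then $\O(\mcl{G})$ is local and $\msf{U}=\hat\O_{\mcl{H},1}$ is a power series ring. Its variables form a right flag, with all $\sigma_j$ the identity.

In general, the modules supported on the identity component form a block of $\rep\O(\mcl{G})$. This block contains $k$ and is closed under tensor products, and \eqref{eq:tpp_coh} holds in it. Write $V=\bigoplus_gg\ot V_g$ and $W=\bigoplus_{g'}g'\ot W_{g'}$ with $V_g$ and $W_{g'}$ in this block. The hypothesis gives
\[
V\ot W\cong\bigoplus_{g,g'}g'\ot g\ot V_g\ot W_{g'}.
\]
Tensoring on the left with a character does not change cohomological support, and the result follows.
\end{proof}

\subsection{Solvable height 1 doubles}

Let $H$ be a smooth connected solvable affine group, and let $S$ be a smooth connected closed normal subgroup. One may take $H=S$. Write $S=S_u\rtimes T$ with $S_u$ unipotent and $T$ a torus, and put $\mfk{n}=\Lie S_u$. The double $D(S_{(1)})=\O(S_{(1)})\rtimes kS_{(1)}$ is integrated by the completion of
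\[
U=\O(H)\rtimes\big(U(\mfk{n})\rtimes kT_{(1)}\big),
\]
where the actions are by conjugation. The parametrizing algebra is the central Hopf subalgebra generated by $\O(H/S_{(1)})$ and the elements $\xi^p-\xi^{[p]}$, $\xi\in\mfk{n}$.

\begin{theorem}[{cf.\ \cite[Theorems 13.3, 13.4]{NP}}]\label{thm:double}
Both supports for $D(S_{(1)})$ have the tensor product property.
\end{theorem}

\begin{proof}
There is a chain $H=H_0\supset\dots\supset H_d=1$ of smooth connected normal subgroups of $H$ with each $H_{j-1}/H_j$ isomorphic to $\mbb{G}_a$ or $\mbb{G}_m$ \cite[\S10]{Bo}. Pull back the coordinate $t$ on $\mbb{G}_a$, or $t-1$ on $\mbb{G}_m$, to $H_{j-1}$, and extend it to a function $x_j\in\O(H)$. In the domain $\O(H_{j-1})$ the element $x_j$ generates the ideal of $H_j$. It is also an eigenvector for conjugation by $H$, since a connected group acts on $\mbb{G}_a$ by scalars and on $\mbb{G}_m$ trivially. Continue the sequence with a basis $x_{d+1},\dots,x_r$ of $\mfk{n}$ whose initial segments span $S$-stable subspaces. Such a basis exists by the Lie--Kolchin theorem.

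Modulo its predecessors, each $x_j$ commutes with $\O(H)$ and satisfies
\[
\xi x_j=x_j(\xi+\mu_j(\xi))\qquad(\xi\in\Lie S),
\]
where $\mu_j$ is the differential of a character of $S$. Extend $\mu_j$ to the double by the counit on $\O(S_{(1)})$. These relations are then (F1), with $\sigma_j=\tau_{\epsilon,\mu_j}$.

The successive quotients of $U$ are the algebras $\O(H_j)\rtimes(U(\mfk{n})\rtimes kT_{(1)})$, followed by algebras $U(\mfk{n}')\rtimes kT_{(1)}$ with $\mfk{n}'$ a quotient of $\mfk{n}$. They are free over the domains $\O(H_j)$ and $U(\mfk{n}')$ respectively, and (F2) follows since completion is flat. The last quotient $kT_{(1)}$ is a product of copies of $k$. Each $x_j$ is nilpotent in the double and normal modulo its predecessors, so $I_r$ has nilpotent image in the double. This gives (F3) and (H), and Theorem \ref{thm:tpp} applies.
\end{proof}

\subsection{Restricted enveloping algebras}

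The nilpotent case of the next result is reproved in \cite[Theorem 13.2]{NP}. We obtain the general case by using the Chevalley--Eilenberg complex in place of a flag.

\begin{proposition}[\cite{FPa}]
For a finite-dimensional restricted Lie algebra $\mfk{g}$, with the integration $U(\mfk{g})\to u^{\rm res}(\mfk{g})$, both supports have the tensor product property.
\end{proposition}

\begin{proof}
The tensor product is symmetric, so $V\ot W$ is perfect if either factor is. Suppose that $V\ot W$ is perfect and $W$ is not, and put $X=\Lambda^\ast\ot X_W$. The complex $\Hom_\msf{U}(X,k)=\Hom_\msf{U}(X_W,\Lambda)$ is not exact, so a shift of $k$ is a summand of $X/\mfk{g}X$. Since $X$ is flat over $U(\mfk{g})$, the Chevalley--Eilenberg complex $\wedge^\bullet\mfk{g}\ot X$ is a finite resolution of $X/\mfk{g}X$. Its differentials are equivariant for the diagonal action and natural in $X$, so they are maps of factorizations. Each $V\ot\wedge^i\mfk{g}\ot X$ is contractible. Hence $V\ot X/\mfk{g}X$ is null, and $V$ is perfect. Now apply Lemma \ref{lem:carlson}.
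\end{proof}

\section{Quantum complete intersections and the quantum Borel}\label{sect:quantum}

From now on $k=\mbb{C}$, and $q$ is a root of unity of odd order $l>1$.

\subsection{A common form}

In both families $\msf{U}$ is the completion of a smash product $U^+\rtimes G$, with $G$ finite abelian. The algebra $U^+$ has generators $e_i$, and is multigraded by the degrees in the $e_i$. There are elements $K_i\in G$ and characters $\chi_i$ of $G$ with
\[
\Delta(e_i)=e_i\ot1+K_i\ot e_i,\qquad ge_ig^{-1}=\chi_i(g)e_i.
\]
The algebra $Z$ is a Hopf subalgebra generated by $l$-th powers of homogeneous elements of $U^+$. The $e_i$ generate a nilpotent ideal in $\msf{u}$, with quotient $\mbb{C}G$. So they generate $J$, and (H) holds.

Let $\Gamma$ be the finite group of automorphisms which fix $G$ and scale each $e_i$ by an $l$-th root of unity. These are Hopf automorphisms, and they fix $Z$.

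\begin{lemma}\label{lem:skew}
Let $x_1,\dots,x_r$ be homogeneous generators for the augmentation ideal of $U^+$. Suppose that in $U^+/(x_1,\dots,x_{j-1})$ left multiplication by $x_j$ is injective, and $e_ix_j=x_j\gamma_j(e_i)$ for some $\gamma_j\in\Gamma$ and all $i$. Then the $x_j$ form a flag with $\sigma_j=\gamma_j\tau_{\epsilon,\mu_j}$, where $\mu_j$ is the $G$-weight of $x_j$. If each $\gamma_j$ is conjugation by some $g_j\in G$, then the $x_jg_j$ form a right flag.
\end{lemma}

\begin{proof}
The map $\tau_{\epsilon,\mu}$ fixes the $e_i$ and multiplies $g\in G$ by $\mu(g)$. So (F1) holds on generators. Condition (F2) passes to the smash product and to its completion, and (F3) is clear. For the last claim, the relation $ax_j\equiv x_jg_j\tau_{\epsilon,\mu_j}(a)g_j^{-1}$ is (F1) for $x_jg_j$.
\end{proof}

\subsection{Bosonized quantum complete intersections}

Let $[a_{ij}]$ be an $n\times n$ integer matrix with $a_{ii}=1$, and $a_{ij}=-a_{ji}$ for $i\neq j$. Take
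\[
U^+=\mbb{C}\langle e_1,\dots,e_n\rangle/(e_ie_j-q^{a_{ij}}e_je_i:i\neq j),\qquad Z=\mbb{C}[\![e_1^l,\dots,e_n^l]\!],
\]
and any $G$ with $\chi_j(K_i)=q^{a_{ij}}$, $K_i^l=1$, and $\chi_j^l=1$. The \emph{standard} group is $(\mbb{Z}/l)^n$, with basis $K_1,\dots,K_n$. Let $\gamma_j\in\Gamma$ fix $e_j$ and scale each other $e_i$ by $q^{a_{ij}}$.

\begin{theorem}[{cf.\ \cite[Theorems 11.3, 11.6]{NP}}]\label{thm:qci}\
\begin{enumerate}
\item If each $\gamma_j$ is conjugation by an element of $G$, then both supports have the tensor product property. This applies to the standard group when $\det[a_{ij}]$ is a unit modulo $l$.
\item For the standard group and any $[a_{ij}]$, equations \eqref{eq:tpp_hyp} and \eqref{eq:tpp_coh} hold whenever $V\ot\lambda\cong\lambda\ot V$ for all characters $\lambda$.
\end{enumerate}
\end{theorem}

The groups of \cite[\S11.1]{NP} satisfy the hypothesis of (1) by their definition. The determinant condition is the meaning of ``generic'' in the introduction.

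\begin{proof}
Apply Lemma \ref{lem:skew} to $x_j=e_j$. In case (1) it gives a right flag. For the standard group the conjugation map $G\to\Gamma$ has matrix $[a_{ij}]$, so it is onto when the determinant is a unit. In case (2), define a character $\lambda_j$ of $G$ by $\gamma_j(e_i)=\lambda_j(K_i)e_i$. Checking on generators gives $\sigma_j=\tau_{\lambda_j,\lambda_j^{-1}\chi_j}$. Theorem \ref{thm:tpp} applies in both cases.
\end{proof}

\subsection{The quantum Borel in type $A$}

Consider $\mfk{sl}_h$, whose Coxeter number is $h$. Let $\alpha_i$ be the simple roots, and let $\msf{Q}\subset\msf{P}$ be the root and weight lattices. Fix an $h$-th root of $q$, so that the form $q^{(-,-)}$ is defined on $\msf{P}$. A form of the quantum Borel is given by a lattice $\msf{Q}\subset\msf{X}\subset\msf{P}$. Let $\msf{M}$ be the radical of $q^{(-,-)}$ on $\msf{X}$, so that $l\msf{Q}\subset\msf{M}\subset l\msf{P}$. Then $G$ is the character group of $\msf{X}/\msf{M}$, with $K_i=q^{(\alpha_i,-)}$ and $\chi_i=\alpha_i$. The algebra $U^+$ is generated by $e_1,\dots,e_{h-1}$, subject to the quantum Serre relations.

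Define root vectors $e_{ij}$, for $1\leq i<j\leq h$, by $e_{i,i+1}=e_i$ and $e_{i,j+1}=e_{ij}e_j-q^{-1}e_je_{ij}$. The \emph{height} of $e_{ij}$ is $j-i$. We use three standard facts \cite{Ya,DK,DKP}, \cite[\S6]{AS}. The lexicographically ordered monomials in the $e_{ij}$ form a basis of $U^+$. The $e_{ij}^l$ generate a central Hopf subalgebra, whose completion is $Z$. Lastly, for $(i,j)<(a,b)$ in the lexicographic order,
\begin{equation}\label{eq:roots}
e_{ij}e_{ab}=\begin{cases}
q\,e_{ab}e_{ij}&\text{if }i=a\text{ or }j=b,\\
e_{ab}e_{ij}&\text{if }j<a\text{ or }i<a<b<j,\\
q^{-1}e_{ab}e_{ij}+e_{ib}&\text{if }j=a,\\
e_{ab}e_{ij}+(q-q^{-1})e_{ib}e_{aj}&\text{if }i<a<j<b.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:roots}
List the root vectors as $x_1,\dots,x_r$, with heights $h_1\geq\dots\geq h_r$. This sequence satisfies the hypotheses of Lemma \ref{lem:skew}, and so is a flag.
\end{lemma}

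\begin{proof}
In the last two cases of \eqref{eq:roots}, $e_{ib}$ is higher than both $e_{ij}$ and $e_{ab}$. So modulo its predecessors, $x_j$ commutes with each $e_i$ up to a power of $q$. Let $H_j(z)$ be the Hilbert series of $U^+/(x_1,\dots,x_j)$, graded by height. Then
\[
H_{j-1}(z)\leq H_j(z)/(1-z^{h_j})
\]
coefficientwise, with equality exactly when left multiplication by $x_j$ is injective. We have $H_r=1$, and the monomial basis gives $H_0=\prod_j(1-z^{h_j})^{-1}$. So equality holds at every step.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 13.6, Corollary 13.7]{NP}}]\label{thm:borel}
Suppose that $\msf{X}=\msf{P}$, or that $l$ is prime to $h$. Then both supports for the small quantum Borel have the tensor product property.
\end{theorem}

\begin{proof}
In either case $\msf{M}\cap\msf{Q}=l\msf{Q}$. So every character of $\msf{Q}/l\msf{Q}$ extends to $\msf{X}/\msf{M}$, which means that every element of $\Gamma$ is conjugation by an element of $G$. Lemmas \ref{lem:skew} and \ref{lem:roots} give a right flag, and Theorem \ref{thm:tpp} applies.
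\end{proof}

\section{Changing grouplikes in type $A$}\label{sect:forms}

For the remaining lattices the elements of $\Gamma$ need not be inner. We compensate by showing that the trivial module is indecomposable over each hypersurface when $l>h$.

\begin{theorem}[{cf.\ \cite[Theorem 13.8]{NP}}]\label{thm:borel2}
If $l>h$ then, for every lattice $\msf{X}$, both supports for the small quantum Borel have the tensor product property.
\end{theorem}

\subsection{Three lemmas}

Fix $f\in m\smallsetminus m^2$. Let $\msc{D}$ be the Verdier quotient of the homotopy category of factorizations by the null objects. Short exact sequences give triangles in $\msc{D}$. A matrix factorization $X$ is left orthogonal to the null objects, so $\Hom_\msc{D}(X,N)=H^0\Hom_\msf{U}(X,N)$. Twists by $Z$-algebra automorphisms act on $\msc{D}$, and so do the functors $V\ot-$, by \eqref{eq:adj}.

\begin{lemma}\label{lem:aug}
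For $M$ in $\rep(\msf{u})$, the augmentation $X_M\to M$ is an isomorphism in $\msc{D}$. In particular, perfect $\msf{u}$-modules are null.
\end{lemma}

\begin{proof}
Up to shift, the cone is the augmented resolution $F^+=(F\to M)$, whose exact differential $d$ has been perturbed by maps of positive degree. For a matrix factorization $X$, grade $\Hom_\msf{U}(X,F^+)$ by the degree in $F^+$. Its differential is an exact differential of degree $-1$ plus terms of degree $\geq0$. So the lowest component of any cycle can be removed by subtracting a boundary. Since $F^+$ is bounded, every cycle is a boundary.
\end{proof}

The next lemma is a weight estimate in the manner of Ginzburg and Kumar \cite{GK}.

\begin{lemma}\label{lem:end}
If $l>h$ then $\End_\msc{D}(\mbb{C})=\mbb{C}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cut} to the projective cover $X$ of $\mbb{C}$, using the flag of Lemma \ref{lem:roots}. Iterated mapping cones give a projective resolution $F$ of $X/JX=\mbb{C}$ which is a sum of twists of $X$, one for each set $I$ of positive roots. The summand for $I$ is the projective cover of the character $\nu=\sum_{\beta\in I}\beta$. It has a nonzero map to $\mbb{C}$ only if $\nu\in\msf{M}\subset l\msf{P}$.

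In the usual coordinates on $\msf{Q}\subset\mbb{Z}^h$ we have $1-i\leq\nu_i\leq h-i$. Hence $|(\nu,\alpha_i)|=|\nu_i-\nu_{i+1}|\leq h<l$. So $\nu\in l\msf{P}$ forces $\nu=0$, and then $I$ is empty. Thus $\Hom_\msf{U}(F,\mbb{C})$ is $1$-dimensional, and the claim follows from Lemma \ref{lem:aug}.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $M,M',L$ be in $\rep(\msf{u})$. If $M\ot M'$ is perfect, then so is $M\ot L\ot M'$.
\end{lemma}

\begin{proof}
For a character $\lambda\in\msf{X}/\msf{M}$, the action of $q^{(\lambda,-)}\in G$ on $M$ is an isomorphism $M\ot\lambda\to\lambda\ot M$. So $M\ot L\ot M'$ is an iterated extension of perfect modules $\lambda\ot M\ot M'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:borel2}}

\begin{proof}
As in Section \ref{sect:proof}, it suffices to show that $V$ is perfect when $V\ot W$ is perfect and $W$ is not. Let $s\geq1$ be the largest number for which some product
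\[
{}^{\rho_1}W\ot\dots\ot{}^{\rho_s}W,\qquad\rho_1,\dots,\rho_s\in\Gamma\text{ distinct},
\]
is not perfect. For an $s$-element subset $\Sigma\subset\Gamma$, let $\msc{D}_\Sigma\subset\msc{D}$ be the thick subcategory generated by the modules ${}^{\rho_1}W\ot\dots\ot{}^{\rho_s}W\ot\mu$. Here $(\rho_i)$ runs over the orderings of $\Sigma$, and $\mu$ runs over the characters. Twisting by $\gamma\in\Gamma$ carries $\msc{D}_\Sigma$ to $\msc{D}_{\gamma\Sigma}$.

These subcategories are mutually orthogonal. Indeed, let $M$ and $M'$ be generators for two different subsets. Then $M'^\ast\ot M$ is a summand of $M'^\ast\ot M'\ot M'^\ast\ot M$. The latter product includes twists of $W$ by $s+1$ distinct elements of $\Gamma$, so it is perfect by Lemma \ref{lem:insert}. Hence $\Hom_\msf{U}(X_M,M')=\Hom_\msf{U}(M'^\ast\ot X_M,\mbb{C})$ is exact.

The thick subcategory generated by all the $\msc{D}_\Sigma$ contains a non-perfect module $M\cong X_M$. It is stable under twists by $\Gamma$ and by the $\tau_{\epsilon,\mu}$, and so by the $\sigma_j$. By Lemma \ref{lem:cut} it contains a character, and therefore it contains $\mbb{C}$. By orthogonality, $\mbb{C}$ is a retract of a sum $\bigoplus_\Sigma N_\Sigma$ with $N_\Sigma\in\msc{D}_\Sigma$. By Lemma \ref{lem:end} it is a retract of a single $N_\Sigma$. So $\mbb{C}\in\msc{D}_\Sigma$, and after twisting by $\Gamma$ we may assume that $1\in\Sigma$.

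Now $W$ is a factor of every generator of $\msc{D}_\Sigma$. So $V\ot-$ kills $\msc{D}_\Sigma$, by Lemmas \ref{lem:insert} and \ref{lem:aug}. In particular $V=V\ot\mbb{C}$ is null, and hence perfect.
\end{proof}

\subsection{An example at small order}

The bound in Theorem \ref{thm:borel2} cannot simply be dropped for hypersurface support.

\begin{example}\label{ex:pgl3}
Take $h=l=3$ and $\msf{X}=\msf{Q}$. Then $G$ has order $3$ and is generated by $K=K_1=K_2$. Since $q+q^{-1}=-1$, the Serre relations show that the elements $z=e_1-e_2$ and $z'=e_1-qe_2$ satisfy
\[
z^3=z'^3=f,\qquad\text{where }f=e_1^3-e_2^3\in m\smallsetminus m^2.
\]
The elements $K$ and $z$ generate a Taft Hopf subalgebra $\msf{t}\subset\msf{u}$. Put $W=\msf{u}\ot_\msf{t}\mbb{C}$. Let $V=\mbb{C}[x]/(x^3)$, with $e_1$ and $e_2$ acting as $qx$ and $x$, and $Kx^i=q^{2i}x^i$. This is a $\msf{u}$-module, since all relations among the $e_i$ have degree at least $3$.

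The element $z$ acts on $V$ as $(q-1)x$, so $V$ is projective over $\msf{t}$. The functor $\Hom_\msf{u}(V\ot W,-)=\Hom_\msf{t}(V,-)$ is therefore exact, and $\hyp(V\ot W)$ is empty.

On the other hand, right multiplication by $z$ and $z^2$ defines a matrix factorization $X=(\msf{U}\rightleftarrows\msf{U})$ of $f$. The complex $\Hom_\msf{U}(X,W)$ has differentials $\pm z$ and $\pm z^2$. It is not exact, since the generator of $W$ is killed by $z$ and does not lie in $JW$. So $W$ is not null, and by Lemma \ref{lem:aug} it is not perfect. The same argument with $z'$, which kills $V$, shows that $V$ is not perfect. Thus $[f]\in\hyp(V)\cap\hyp(W)$, and \eqref{eq:tpp_hyp} fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} N.~Andruskiewitsch and H.-J.~Schneider, Pointed Hopf algebras, in \emph{New directions in Hopf algebras}, MSRI Publ.\ 43, 2002.

\bibitem{AB2} L.~L.~Avramov and R.-O.~Buchweitz, Homological algebra modulo a regular sequence with special attention to codimension two, \emph{J.\ Algebra} 230 (2000).

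\bibitem{AB} L.~L.~Avramov and R.-O.~Buchweitz, Support varieties and cohomology over complete intersections, \emph{Invent.\ Math.} 142 (2000).

\bibitem{BJ} P.~A.~Bergh and D.~A.~Jorgensen, Support varieties over complete intersections made easy, arXiv:1509.07828.

\bibitem{BKN} B.~D.~Boe, J.~R.~Kujawa, and D.~K.~Nakano, Tensor triangular geometry for quantum groups, arXiv:1702.01289.

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BW} J.~Burke and M.~E.~Walker, Matrix factorizations in higher codimension, arXiv:1205.2552.

\bibitem{Ca} J.~F.~Carlson, The variety of an indecomposable module is connected, \emph{Invent.\ Math.} 77 (1984).

\bibitem{CI} J.~F.~Carlson and S.~B.~Iyengar, Thick subcategories of the bounded derived category of a finite group, \emph{Trans.\ Amer.\ Math.\ Soc.} 367 (2015).

\bibitem{Co} K.~Coulembier, On naturality of cohomological support for small quantum groups, arXiv:2611.10519.

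\bibitem{DK} C.~De Concini and V.~G.~Kac, Representations of quantum groups at roots of $1$, in Progr.\ Math.\ 92, Birkh\"auser, 1990.

\bibitem{DKP} C.~De Concini, V.~G.~Kac, and C.~Procesi, Quantum coadjoint action, \emph{J.\ Amer.\ Math.\ Soc.} 5 (1992).

\bibitem{Ei} D.~Eisenbud, Homological algebra on a complete intersection, with an application to group representations, \emph{Trans.\ Amer.\ Math.\ Soc.} 260 (1980).

\bibitem{EP} D.~Eisenbud and I.~Peeva, Matrix factorizations for complete intersections and minimal free resolutions, arXiv:1306.2615.

\bibitem{FN} E.~M.~Friedlander and C.~Negron, Support theory for Drinfeld doubles of some infinitesimal group schemes, arXiv:2107.13102.

\bibitem{FPa} E.~M.~Friedlander and B.~J.~Parshall, Support varieties for restricted Lie algebras, \emph{Invent.\ Math.} 86 (1986).

\bibitem{FPe} E.~M.~Friedlander and J.~Pevtsova, $\Pi$-supports for modules for finite group schemes, \emph{Duke Math.\ J.} 139 (2007).

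\bibitem{GK} V.~Ginzburg and S.~Kumar, Cohomology of quantum groups at roots of unity, \emph{Duke Math.\ J.} 69 (1993).

\bibitem{HW} C.~Huneke and R.~Wiegand, Tensor products of modules, rigidity and local cohomology, \emph{Math.\ Scand.} 81 (1997).

\bibitem{Jo} D.~A.~Jorgensen, Rank varieties over the generic hypersurface I, arXiv:2605.17736.

\bibitem{NVY} D.~K.~Nakano, K.~B.~Vashaw, and M.~T.~Yakimov, Noncommutative tensor triangular geometry and the tensor product property for support maps, arXiv:2008.09924.

\bibitem{NP} C.~Negron and J.~Pevtsova, Support for integrable Hopf algebras via noncommutative hypersurfaces, arXiv:2005.02965.

\bibitem{NP2} C.~Negron and J.~Pevtsova, Hypersurface support for noncommutative complete intersections, arXiv:2012.15453.

\bibitem{NP3} C.~Negron and J.~Pevtsova, Hypersurface support and prime ideal spectra for stable categories, arXiv:2101.00141.

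\bibitem{Sh} J.~Shamash, The Poincar\'e series of a local ring, \emph{J.\ Algebra} 12 (1969).

\bibitem{Ta} R.~Takahashi, Classifying thick subcategories of the stable category of Cohen--Macaulay modules, \emph{Adv.\ Math.} 225 (2010).

\bibitem{Ya} H.~Yamane, A Poincar\'e--Birkhoff--Witt theorem for quantized universal enveloping algebras of type $A_N$, \emph{Publ.\ Res.\ Inst.\ Math.\ Sci.} 25 (1989).

\end{thebibliography}

\end{document}
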